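\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath}
\begin{document}

\begin{center}
{\Large \bf Deformed Calogero--Moser--Sutherland operators\\[0.5ex] from coinciding particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

{\small {\bf Abstract.} A short proof is given of the theorem of Sergeev and Veselov that the deformed Calogero--Moser--Sutherland (CMS) operator is a restriction of the CMS operator in infinitely many variables. It is enough to treat the couplings $\theta=-1/q$, $q=1,2,\dots$, where the theorem follows from l'H\^opital's rule and Lagrange's identity. The same argument shows that the deformed quantum integrals commute. The ideal of the generalised discriminant is also found, without skew Jack functions or duality.}

\section{Introduction}

The aim of this paper is to give an elementary explanation of the origin of the deformed CMS operator
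\begin{equation}\label{def}
\begin{aligned}
{\mathcal L}_{n,m,\theta}={}&\sum_{i=1}^n X_i^2-\theta\sum_{j=1}^m Y_j^2
+\theta\sum_{i<k}c(x_i,x_k)(X_i-X_k)\\
&-\sum_{j<l}c(y_j,y_l)(Y_j-Y_l)-\sum_{i,j}c(x_i,y_j)(X_i+\theta Y_j)\\
&-(\theta(n-1)-m)\Big(\sum_{i=1}^n X_i+\sum_{j=1}^m Y_j\Big),
\end{aligned}
\end{equation}
where
$$
X_i=x_i\frac{\partial}{\partial x_i},\qquad Y_j=y_j\frac{\partial}{\partial y_j},\qquad c(u,v)=\frac{u+v}{u-v}.
$$
It is due to Chalykh, Feigin and Veselov \cite{CFV} when $m=1$ and was studied in general by Sergeev \cite{Ser}. The main theorem of Sergeev and Veselov \cite[Theorem 1]{SV2} says that it is the restriction of the CMS operator in infinitely many variables to a subvariety, the generalised discriminant.

Several proofs are known. The original one computes the action of three operators on a Cauchy kernel and then shows that the coefficients of the kernel span the symmetric functions. The shortest one known to us uses the expression of the CMS operator in power sums \cite{Stanley,AMOS}. One evaluates (\ref{def}) on the deformed Newton sums and their pairwise products, collects the resulting double sums into Newton sums again, and compares. See \cite{DH} for calculations of this kind and \cite{AL} for a version with vertex operators. A further proof, which covers the quantum integrals as well, rests on a Dunkl operator in infinitely many variables \cite{SV3}.

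The proof below needs no kernel, no formula in power sums and no Dunkl operators, and it never evaluates either operator on a particular function. Both sides of the required identity are Laurent polynomials in $\theta$, so we may take $\theta=-1/q$. Then each $y_j$ stands for $q$ ordinary particles at the same point. By l'H\^opital's rule the singular interaction of two such particles becomes a second derivative, and Lagrange's identity
\begin{equation}\label{Lag}
\sum_{a=1}^q t_a^2-\frac1q\sum_{1\le a<b\le q}(t_a-t_b)^2=\frac1q\Big(\sum_{a=1}^q t_a\Big)^2
\end{equation}
leaves only the motion of their centre of mass.

The closest earlier work is that of M.~Feigin \cite{F}. He obtained the rational deformed operators at these special couplings from ideals invariant under the rational Cherednik algebra, and in type $A$ his criterion of invariance amounts to (\ref{Lag}). For the trigonometric version see \cite{FVV}. The link between $\theta=-1/q$ and coinciding variables is already noted in \cite[Remark 2]{SV2}. Interpolation from integer multiplicities is also a familiar device, which appears for the related algebras in \cite[Section 6]{ER}. Our contribution is to replace the Cherednik algebra by the one-line Lemma 1 and to deduce the whole theorem from the special couplings.

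The paper is organised as follows. Section 2 contains the definitions. Section 3 proves the main theorem, using only the fact that the power sums freely generate the symmetric functions. The next two sections are independent supplements. In section 4 we shorten the proof of the description \cite[Theorem 2]{SV2} of the ideal of the generalised discriminant, and in section 5 we apply the method of section 3 to the quantum integrals.

\section{Symmetric functions and the CMS operator}

Let $\Lambda_N$ be the algebra of complex symmetric polynomials in $z_1,\dots,z_N$, and let $\Lambda$ be the graded inverse limit of these algebras under the maps $z_N\mapsto0$. It is freely generated by the power sums $p_r=\sum_a z_a^r$, $r\ge1$ (see \cite[I.2]{Ma}).

Put $D_a=z_a\,\partial/\partial z_a$. The {\it CMS operator} is
\begin{equation}\label{CMS}
{\mathcal L}^{(N)}_\theta=\sum_{a=1}^N D_a^2+\theta\sum_{a<b}c(z_a,z_b)(D_a-D_b)-\theta(N-1)\sum_{a=1}^N D_a .
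\end{equation}
For symmetric $f$ the polynomial $(D_a-D_b)f$ is antisymmetric in $z_a,z_b$, hence divisible by $z_a-z_b$. So (\ref{CMS}) preserves $\Lambda_N$. Its last two sums together equal $2\theta\sum_{a\ne b}\frac{z_b}{z_a-z_b}D_a$, which shows that it is compatible with setting $z_N=0$. In the limit we get an operator ${\mathcal L}_\theta$ on $\Lambda$ of the form ${\mathcal L}'+\theta{\mathcal L}''$, where ${\mathcal L}'$ and ${\mathcal L}''$ do not depend on $\theta$.

Following \cite{SV1}, let $\Lambda_{n,m,\theta}$ be the algebra of polynomials $f$ which are symmetric in $x_1,\dots,x_n$, symmetric in $y_1,\dots,y_m$, and such that
\begin{equation}\label{quasi}
(X_i+\theta Y_j)f\quad\text{is divisible by}\quad x_i-y_j\quad\text{for all }i,j.
\end{equation}
It contains the {\it deformed Newton sums}, which define a homomorphism (cf. \cite{KOO})
\begin{equation}\label{phi}
\varphi:\Lambda\longrightarrow\Lambda_{n,m,\theta},\qquad
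\varphi(p_r)=\sum_{i=1}^n x_i^r-\frac1\theta\sum_{j=1}^m y_j^r .
\end{equation}
This formula requires $\theta\neq0$, which we assume throughout.

\section{The deformed CMS operator as a restriction}

We can now state the main theorem.

\medskip
{\bf Theorem 1 (Sergeev--Veselov).} {\it For all $n,m$ and every nonzero complex $\theta$ there is a commutative diagram}
$$
\begin{array}{ccc}
\Lambda&\stackrel{{\mathcal L}_{\theta}}{\longrightarrow}&\Lambda\\
\downarrow\lefteqn{\varphi}& &\downarrow\lefteqn{\varphi}\\
\Lambda_{n,m,\theta}&\stackrel{{\mathcal L}_{n,m,\theta}}{\longrightarrow}&\Lambda_{n,m,\theta}.
\end{array}
$$

Geometrically, the ideal $\operatorname{Ker}\varphi$ defines the {\it generalised discriminant} in $\operatorname{Spec}\Lambda$. The theorem says that ${\mathcal L}_\theta$ preserves this ideal and that its restriction to the generalised discriminant is (\ref{def}).

We use l'H\^opital's rule in the following form.

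\medskip
{\bf Lemma 1.} {\it If a polynomial $h$ is divisible by $z_a-z_b$, then the polynomials $c(z_a,z_b)h$ and $(D_a-D_b)h$ agree on the hyperplane $z_a=z_b$.}

\medskip
{\bf Proof.} If $h=(z_a-z_b)g$, then the first is $(z_a+z_b)g$ and the second is $(z_a+z_b)g+(z_a-z_b)(D_a-D_b)g$.

\medskip
{\bf Proof of Theorem 1.} Fix $f\in\Lambda$ and a point $(x,y)$ with distinct coordinates. At this point both sides of
\begin{equation}\label{main}
\varphi({\mathcal L}_\theta f)={\mathcal L}_{n,m,\theta}\,\varphi(f)
\end{equation}
are Laurent polynomials in $\theta$. It is therefore enough to prove (\ref{main}) for $\theta=-1/q$, $q=1,2,\dots$. By (\ref{phi}), the map $\varphi$ is then the passage to $N=n+mq$ variables followed by the substitution
\begin{equation}\label{sub}
(z_1,\dots,z_N)=(x_1,\dots,x_n,\underbrace{y_1,\dots,y_1}_{q},\dots,\underbrace{y_m,\dots,y_m}_{q}).
\end{equation}
So we have to make this substitution in ${\mathcal L}^{(N)}_\theta f$. Write $F=\varphi(f)$, and let $B_j$ be the block of positions occupied by $y_j$. By the chain rule, (\ref{sub}) turns $D_i$ into $X_i$ for $i\le n$, and $\sum_{a\in B_j}D_a$ into $Y_j$.

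In the first two sums of (\ref{CMS}), take the terms whose indices all lie in $B_j$. By Lemma 1 with $h=(D_a-D_b)f$, and then by (\ref{Lag}), we may replace them by
$$
\sum_{a\in B_j}D_a^2f-\frac1q\sum_{\substack{a,b\in B_j\\ a<b}}(D_a-D_b)^2f
=\frac1q\Big(\sum_{a\in B_j}D_a\Big)^2f .
$$
This becomes $-\theta Y_j^2F$.

No other denominator vanishes under (\ref{sub}). By symmetry the $q$ derivatives $D_af$, $a\in B_j$, take the same value, which must be $q^{-1}Y_jF=-\theta Y_jF$. Since $q\theta=-1$, the remaining terms can be read off:
\begin{itemize}
\item the terms of the first two sums with indices at most $n$ give $X_i^2F$ and $\theta c(x_i,x_k)(X_i-X_k)F$;
\item the $q$ pairs joining $i\le n$ to $B_j$ give $-c(x_i,y_j)(X_i+\theta Y_j)F$;
\item the $q^2$ pairs joining $B_j$ to $B_l$ give $-c(y_j,y_l)(Y_j-Y_l)F$;
\item the last sum gives the last line of (\ref{def}), as $\theta(N-1)=\theta(n-1)-m$.
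\end{itemize}
The total is ${\mathcal L}_{n,m,\theta}F$, and (\ref{main}) is proved.

\medskip
Identity (\ref{main}) is the commutativity of the diagram, and it shows that ${\mathcal L}_{n,m,\theta}$ preserves the image of $\varphi$. For special $\theta$ this image may be smaller than $\Lambda_{n,m,\theta}$. That the lower arrow preserves the whole algebra is a separate lemma in \cite{SV2}, deduced there from an induction over all the quantum integrals. For completeness we check it directly.

\medskip
{\bf Lemma 2.} {\it The operator ${\mathcal L}_{n,m,\theta}$ maps $\Lambda_{n,m,\theta}$ to itself.}

\medskip
{\bf Proof.} Let $f\in\Lambda_{n,m,\theta}$. By symmetry and (\ref{quasi}), ${\mathcal L}_{n,m,\theta}f$ is a polynomial, symmetric in each group of variables. Fix $i,j$, omit these indices from $x_i,y_j,X_i,Y_j$, and write
$$A=X+\theta Y,\qquad Af=(x-y)g.$$
We split (\ref{def}) into parts $T$ such that $ATf$ vanishes at a generic point of the hyperplane $x=y$.

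For $T=X^2-\theta Y^2-c(x,y)A$ we have
$$
\begin{aligned}
ATf&=(X^2-\theta Y^2)\big((x-y)g\big)-A\big((x+y)g\big)\\
&=(x-y)(X^2+X-\theta Y^2-\theta Y)g.
\end{aligned}
$$
The interaction of $x$ and $y$ with a third variable $u$ is
$$
T=c(x,u)(sX-\theta U)+c(y,u)(sY+U),\qquad U=u\frac{\partial}{\partial u},
$$
where $s=\theta$ if $u$ is one of the $x$'s and $s=-1$ otherwise. This vector field is tangent to the hyperplane, so $TAf$ vanishes there. So does $[A,T]f$, which on the hyperplane equals $s\,(Xc(x,u))\,Af$.

What is left consists of a multiple of the Euler operator and of terms not involving $x,y$. These commute with $A$ and preserve vanishing on the hyperplane. This proves the lemma and completes the proof of Theorem 1.

\medskip
{\bf Remark.} The proof explains why exactly two kinds of particles occur in (\ref{def}). For arbitrary $\theta$ a block of $k$ coinciding variables contributes
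$$(1+k\theta)\sum_a D_a^2-\theta\Big(\sum_a D_a\Big)^2 .$$
This is a multiple of $(\sum_aD_a)^2$ only when $k=1$ or $k=-1/\theta$.

\section{Jack polynomials and the ideal of the generalised discriminant}

In this section $\theta$ is not a nonpositive rational number. We use the notation of \cite{Ma} for partitions and for the monomial and elementary symmetric functions $m_\lambda$ and $e_r$. The {\it Jack function} $P_\lambda$ is the eigenfunction of ${\mathcal L}_\theta$ of the form $m_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}m_\mu$, where $<$ is the dominance order. We need two classical facts (see \cite{Stanley} and \cite[VI.6, VI.10]{Ma}).

\begin{enumerate}
\item[(i)] The $P_\lambda$ are an orthogonal basis of $\Lambda$ for the nondegenerate bilinear form $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}\,\theta^{-l(\lambda)}\prod_r r^{k_r}k_r!$, where $k_r$ is the number of parts of $\lambda$ equal to $r$.
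\item[(ii)] The product $e_rP_\mu$ is a linear combination of the $P_\lambda$ with $\lambda_i-\mu_i\in\{0,1\}$ for all $i$.
\end{enumerate}
They are usually stated over ${\mathbb Q}(\theta)$, and they specialise because the $u_{\lambda\mu}$ have no poles at our values of $\theta$.

\medskip
{\bf Theorem 2 (Sergeev--Veselov).} {\it If $\theta$ is not a nonpositive rational number, then the $P_\lambda$ with $\lambda_{n+1}>m$ form a basis of $\operatorname{Ker}\varphi$.}

\medskip
The proof in \cite{SV2} expands $\varphi(P_\lambda)$ by means of skew Jack functions and the duality $\theta\leftrightarrow1/\theta$, and then compares leading monomials. We compare leading monomials in the orthogonal complement, where no such expansion is needed.

\medskip
{\bf Proof.} By the definition of the form, $\varphi(f)=\langle f,K\rangle$, where
$$
K=\exp\Big(\theta\sum_{r\ge1}\frac{\varphi(p_r)\,p_r}{r}\Big)
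=\prod_{i,a}(1-x_iz_a)^{-\theta}\prod_{j=1}^m\Big(\sum_{r\ge0}(-y_j)^re_r\Big).
$$
Thus $\operatorname{Ker}\varphi=V_{n,m}^{\perp}$, where $V_{n,m}\subset\Lambda$ is the graded subspace spanned by the coefficients of $K$ as a series in $x,y$. By (i) we have to show that $V_{n,m}$ equals the span $W$ of the $P_\lambda$ with $\lambda_{n+1}\le m$.

For $m=0$ the kernel is spanned by the $m_\lambda$ with $l(\lambda)>n$. Since $\mu\le\lambda$ implies $l(\mu)\ge l(\lambda)$, it is also spanned by the corresponding $P_\lambda$. Hence $V_{n,0}$ is spanned by the $P_\mu$ with $l(\mu)\le n$. The formula for $K$ now shows that $V_{n,m}$ is spanned by the products
\begin{equation}\label{prod}
P_\mu\, e_{r_1}\cdots e_{r_m},\qquad l(\mu)\le n,\quad r_j\ge0 .
\end{equation}
By (ii) each factor $e_r$ adds at most one box to row $n+1$, so $V_{n,m}\subset W$.

Conversely, let $\lambda_{n+1}\le m$. Take for $r_1,\dots,r_m$ the lengths of the first $m$ columns of $\lambda$, and for $\mu$ the diagram formed by the other columns. Then $l(\mu)\le n$, and the lexicographically leading monomial of (\ref{prod}) is $z^\lambda$. These products are therefore linearly independent, and $\dim V_{n,m}\ge\dim W$ in each degree. Hence $V_{n,m}=W$, as required.

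\section{Quantum integrals}

Write $(u_1,\dots,u_{n+m})=(x,y)$ and $U_i=u_i\,\partial/\partial u_i$. Put $w_i=1$ for $i\le n$ and $w_i=-1/\theta$ for $i>n$. The operators ${\mathcal H}_p=\sum_iw_i\partial_i^{(p)}$ of \cite{SV1} are defined by $\partial_i^{(0)}=1$ and
\begin{equation}\label{rec}
\partial_i^{(p+1)}=w_i^{-1}U_i\,\partial_i^{(p)}
+\frac\theta2\sum_{j\ne i}w_j\,c(u_i,u_j)\big(\partial_i^{(p)}-\partial_j^{(p)}\big).
\end{equation}
In particular ${\mathcal L}_{n,m,\theta}={\mathcal H}_2-(\theta(n-1)-m){\mathcal H}_1$.

In the undeformed case we have the following theorem of Heckman \cite{H}. Let $\sigma_{ab}$ be the transposition of $z_a$ and $z_b$, and put
$$
\nabla_a=D_a+\frac\theta2\sum_{b\ne a}c(z_a,z_b)(1-\sigma_{ab}).
$$
Then the operators $\sum_a\nabla_a^p$, $p\ge1$, commute on $\Lambda_N$. The argument of section 3 transfers this to the deformed case, first proved in \cite{SV1} and again in \cite{SV3}.

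\medskip
{\bf Theorem 3 (Sergeev--Veselov).} {\it The operators ${\mathcal H}_p$ commute for every $\theta\ne0$.}

\medskip
{\bf Proof.} The coefficients of $[{\mathcal H}_p,{\mathcal H}_r]$ are Laurent polynomials in $\theta$, so again we may take $\theta=-1/q$. Then $u_i$ occupies a block of $w_i$ positions in (\ref{sub}). Let $f\in\Lambda_N$ become $F$ under this substitution. We claim that the polynomial $f_a=\nabla_a^pf$ becomes $\partial_i^{(p)}F$ whenever $a$ lies in the block $B$ of $u_i$.

This is clear for $p=0$, and we proceed by induction. Note that $\sigma_{ab}f_a=f_b$. For $b\in B$, $b\neq a$, Lemma 1 replaces $c(z_a,z_b)(f_a-f_b)$ by
$$(D_a-D_b)(f_a-f_b)=(1+\sigma_{ab})(D_a-D_b)f_a,$$
which equals $2(D_a-D_b)f_a$ when $z_a=z_b$. So if $|B|=q$, the terms of $\nabla_af_a$ with indices in $B$ may be replaced by
$$
D_af_a-\frac1q\sum_{b\in B}(D_a-D_b)f_a=\frac1q\sum_{b\in B}D_bf_a .
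$$
This becomes $w_i^{-1}U_i\partial_i^{(p)}F$, and the same conclusion is immediate if $|B|=1$. The block of any other $u_j$ contributes $w_j$ equal terms. We obtain (\ref{rec}), which proves the claim.

It follows that $\sum_a\nabla_a^pf$ becomes ${\mathcal H}_pF$. By Heckman's theorem $[{\mathcal H}_p,{\mathcal H}_r]$ annihilates every polynomial in $\varphi(p_1),\dots,\varphi(p_{n+m})$. These functions are local coordinates wherever the $u_i$ are distinct, since their Jacobian is a nonzero multiple of the Vandermonde determinant. A differential operator which annihilates all polynomials in local coordinates is zero, so the theorem follows.

\section{Concluding remarks}

The couplings $\theta=-1/q$, from which we deduced Theorems 1 and 3, are among those excluded in Theorem 2. The ideal $\operatorname{Ker}\varphi$ is still invariant there, but the Jack functions may have poles and the argument of section 4 does not describe it. For $m=1$ see \cite{FJMM}.

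Lemma 1 is local and uses only the simple pole of the interaction. It would be interesting to know whether an equally short argument works for the deformed operators of type $BC$ and for the elliptic ones. We have not considered these cases.

\end{document}
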